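# Echo instability for the Vlasov–Poisson–Landau equation at size $\nu^{1/3}\log^2(1/\nu)$, and in Gevrey classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of the weakly collisional Vlasov–Poisson–Landau equation whose initial perturbation has size $\nu^{1/3}\log^2(1/\nu)$ in any prescribed Gaussian-weighted Sobolev space, and whose transport profile becomes large in one fixed Sobolev space. For $0<s<1/3$, we also prove that Gevrey-$1/s$ data of size $\nu^{(1-3s)/(3-3s)}$ can lose any prescribed proportion of their Gevrey radius. Both sizes are smaller than those previously known, even for Fokker–Planck collisions.

## 1. Introduction

On $\mathbb T^3\times\mathbb R^3$, with period $2\pi$, consider
$$\partial_tF+v\cdot\nabla_xF+E[F]\cdot\nabla_vF=\nu Q(F,F).\tag{1.1}$$
For $f=\sum_k f_ke^{ik\cdot x}$ we set $\rho_k[f]=\int f_k\,dv$ and $E[f]=-\sum_{k\ne0}ik|k|^{-2}\rho_k[f]e^{ik\cdot x}$. With $\Phi(z)=|z|^{-1}(I-z\otimes z/|z|^2)$ and $A[f]=\Phi*_vf$, the Coulomb Landau operator is
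$$Q(f,h)=\nabla_v\cdot\big(A[f]\nabla_vh-(\nabla_v\cdot A[f])h\big)=A[f]:\nabla_v^2h+8\pi fh.$$
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and let $\widetilde F(t,x,v)=F(t,x+tv,v)-\mu(v)$ be the transport profile. We use the norms
$$\|f\|_{H^s_{q,\ell}}^2=\sum_{|\alpha|\le s}\|e^{q|v|^2}\langle v\rangle^\ell\partial_{x,v}^\alpha f\|_{L^2}^2,\qquad 
\|f\|_{\mathcal G^{s,\Lambda}}=\sum_\alpha\frac{\Lambda^{|\alpha|}}{(|\alpha|!)^{1/s}}\|e^{\langle v\rangle^{3/2}}\partial_{x,v}^\alpha f\|_{L^2}.$$

### Previous results

Chaturvedi, Luk and Nguyen [CLN] proved stability of $\mu$ for Sobolev perturbations of size $\epsilon_0\nu^{1/3}$. Bedrossian, Zhao and Zi [BZZ2] proved stability for small $\nu$-independent Gevrey-$1/s$ perturbations with $s>1/2$.

The best instability result for (1.1) is due to Zhao and Zi [ZZ]. For $s$ large and $p>s+7/2$, they construct solutions with
$$\|(F(0)-\mu)/\sqrt\mu\|_{H^s_{q,\ell}}\asymp\nu^{1/3}\log^p(1/\nu),\qquad\|\widetilde F(t_\nu)\|_{H^{s-4}_{0,\ell}}\ge c\nu^{-1/3}.$$

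More is known for Fokker–Planck collisions. For $0<s<1/3$, stability holds at Gevrey size $\epsilon_0\nu^{(1-3s)/(3-3s)}$ for the linear operator [L1], and at every larger exponent for the nonlinear one [BZZ1]. For the linear operator, Luo [L2] constructed global solutions with inflation in $H^{304}$ from unweighted Sobolev size $\nu^{1/3}\log^{7/3}(1/\nu)$. He also obtained inflation in a weaker Gevrey class from Gevrey size $\nu^{(1-3s)/(3-2s)}$, and noted that a gap with the stability exponent remains.

### New results

Call a solution *regular* if it is smooth and nonnegative, has the mass, momentum and total energy of $\mu$, and all its $(x,v)$-derivatives are $O(e^{-|v|^2/3})$. Below, $\kappa_0\in(0,1)$ is an absolute constant, $\kappa\in(0,\kappa_0]$ is arbitrary, and $T=\kappa\nu^{-1/3}$.

**Theorem 1.** Let $s\in\mathbb N$, $\ell\ge0$ and $0<q<1/4$. For all small $\nu$ there are a regular solution on $[0,T]$, a time $t_\nu\in[T/4,T]$ and a mode $|k_\nu|\asymp\log(1/\nu)$ such that
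$$\|(F(0)-\mu)/\sqrt\mu\|_{H^s_{q,\ell}}\asymp\nu^{1/3}\log^2(1/\nu),\qquad|\rho_{k_\nu}[F](t_\nu)|\ge\nu^{24},$$
and $\|\widetilde F(t_\nu)\|_{H^{s'}_{0,2}}\ge\nu^{24-s'/3}$ for every $s'\in\mathbb N$. In particular, $\|\widetilde F(t_\nu)\|_{H^{73}_{0,2}}\ge\nu^{-1/3}$.

**Theorem 2.** Let $0<s<1/3$ and $\Lambda,\Lambda'>0$. For all small $\nu$ there are a regular solution on $[0,T]$, a time $t_\nu\in[T/4,T]$ and a mode $k_\nu\neq0$ such that
$$\|F(0)-\mu\|_{\mathcal G^{s,\Lambda}}\le C\nu^{\frac{1-3s}{3-3s}},\qquad e^{\Lambda'|k_\nu t_\nu|^s}|\rho_{k_\nu}[F](t_\nu)|\ge\exp\big(c\,\nu^{-\frac{s}{3-3s}}\big).$$

The constants depend on the fixed parameters, including $\kappa$.

Theorem 1 replaces the power $p>s+7/2$ of [ZZ] by $2$, and the space $H^{s-4}$ by a fixed space. Letting $\kappa\to0$ slowly gives inflation at a time $o(\nu^{-1/3})$ for every $p>2$. Since $\rho_k$ is the Fourier transform of $\widetilde F$ at $(k,kt)$, Theorem 2 gives inflation of the profile at any prescribed Gevrey radius. Its exponent is exactly the Fokker–Planck stability exponent.

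We do not prove matching stability theorems for (1.1). Our solutions depend on two space variables, and the velocity weight in Theorem 2 is weaker than Gaussian.

### Method

As in [B, DM, Z, ZZ, L2], a low-frequency wave amplifies a tiny perturbation through a chain of echoes. We use shifted vector fields as in [CLN, ZZ] and a decreasing analytic radius as in [MV, GNR]. There are three new ingredients.

1. *A hidden wave.* The background wave has zero marginal in $v_1$, so its field is almost zero. Velocity-dependent collisional damping then creates the marginal that drives the echoes. This replaces the initial phase mixing of [ZZ], which costs $\log^s(1/\nu)$.
2. *Fast seeds.* A seed at thermal velocities would be destroyed by collisions. We place two seeds at high speed, with nearly radial oscillations, where diffusion is of order $|v|^{-3}$. Their two-pulse echo [GOM] starts the chain.
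3. *A fixed exponential weight in $k$.* It absorbs almost all the amplification, so one contraction solves the nonlinear problem.

## 2. The main proposition

Constants $C_*,c_*$ are absolute. Fix $\epsilon\in(0,1/2)$ and $\theta\in(0,1/200]$, and then $G\ge G_0(\kappa,\theta)$. For an integer $N=N(\nu)$ and a speed $V=V(\nu)$, put
$$a=GN^2/T,\qquad M=G^{\theta N},\qquad n=\lceil\theta N\rceil,\qquad\zeta=nT/2,\qquad t_*=\zeta/(N+\tfrac12).$$
We assume
$$T\le M,\qquad N\le T^{1/2-\epsilon},\qquad1\le V\le N,\qquad N^2/V^3=o(\log T).\tag{2.1}$$
Then $N\to\infty$, $1/T\le a\le GT^{-2\epsilon}$, $\nu T^3\le1$ and $\theta T/4\le t_*\le\theta T$.

We take $G_0$ so large that $e^{C_*N}\le M^{1/2}$ for each of the finitely many $C_*$ below. Constants $C,c$ may depend on the fixed parameters, but not on $\nu,N,V$. Throughout, $\nu$ is small.

The two seeds are $h^\pm_{\rm in}=e^{ip^\pm\cdot x+i\eta^\pm\cdot v}U^\pm$, where $U^\pm=e^{-|v-v^\pm|^2}$ and
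$$\begin{aligned}p^+&=N(e_1-e_2),&\eta^+&=t_*p^+,&v^+&=\tfrac V2(e_2-e_1),\\ p^-&=Ne_2,&\eta^-&=t_*(p^-+\tfrac12e_1),&v^-&=Ve_2.\end{aligned}$$
Note that $p^++p^-=Ne_1$, $\eta^++\eta^-=\zeta e_1$ and $p^+\cdot v^+=p^+\cdot v^-$.

Lemma 5 provides a fixed real function $g(v)\not\equiv0$ that is analytic and $O(e^{-3|v|^2/4})$ in a complex strip.

**Proposition 3.** Assume (2.1) and let $\delta=G^{-N/2}M^{-32}$. There is a regular solution on $[0,T]$ with
$$F(0)=\mu+2ag\cos x_1+2\delta\operatorname{Re}(e^{i\varphi}h^+_{\rm in}+h^-_{\rm in})+F_c,\tag{2.2}$$
$$F_c=2\delta(U^++U^-)+(\alpha_0+\alpha\cdot v+\alpha_4|v|^2)e^{-|v|^2},$$
where $\varphi\in\mathbb R$ and $|\alpha_i|\le C\delta V^2$, such that $|\rho_{ne_1}[F](t_\nu)|\ge M^{-70}$ for some $t_\nu\in[T/4,T]$.

*Proof of Theorem 1.* Choose $\theta$ with $1/(2\theta)\ge s+3$, and take $\epsilon=1/4$,
$$N=\lceil\log T/(\theta\log G)\rceil,\qquad V=\sqrt N.$$
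Then (2.1) holds, $M\le CT$, and $a\asymp\nu^{1/3}\log^2(1/\nu)$.

We have $e^{|v|^2/2}U^\pm\le e^{3N/2}e^{-|v-v^\pm|^2/4}$. So the last two terms of (2.2), divided by $\sqrt\mu$, have $H^s_{q,\ell}$ norm at most
$$C\delta(NT)^sV^{\ell+2}e^{3N/2}\le\delta M^{s+2}=o(a).$$
Hence the initial norm is comparable to $a$. Finally, $M^{-70}\ge c\nu^{70/3}$ and $nt_\nu\ge\nu^{-1/3}$, while
$$(nt)^{s'}|\rho_{ne_1}[F](t)|\le C_*\|\langle v\rangle^2\partial_{v_1}^{s'}\widetilde F(t)\|_{L^2}.\qquad\square$$

*Proof of Theorem 2.* Take $V=N^{2/3}$. Then
$$\|e^{\langle v\rangle^{3/2}}\partial^\alpha h^\pm_{\rm in}\|_{L^2}\le e^{C_*N}\big(C_*(NT+|\alpha|)\big)^{|\alpha|},$$
and likewise for $U^\pm$. So the last two terms of (2.2) have $\mathcal G^{s,\Lambda}$ norm at most $C\delta M\exp(C_1(NT)^s)$, where $C_1=C_1(s,\Lambda)$.

Put $L=\log G/(8C_1)$ and $N=\lceil(T^s/L)^{1/(1-s)}\rceil$, so that $(NT)^s/(LN)\to1$. Since $s/(1-s)<1/2$, condition (2.1) holds for some $\epsilon$. The preceding bound is at most $G^{-N/4}=o(a)$, and $a\asymp\nu^{(1-3s)/(3-3s)}$.

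Moreover, $(nt_\nu)^s\ge\frac12(\theta/4)^sLN$. If $\theta$ was chosen small in terms of $s,\Lambda,\Lambda'$, then $\Lambda'(nt_\nu)^s\ge71\theta N\log G$. The weighted density is therefore at least $M$, and $\log M\asymp\nu^{-s/(3-3s)}$. $\square$

The rest of the paper proves Proposition 3. All functions are independent of $x_3$, so $k\in\mathbb Z^2\times\{0\}$. We write (1.1) as $D_tF=\mathcal N(F,F)$, where
$$D_t=\partial_t+v\cdot\nabla_x,\qquad\mathcal N(f,h)=-E[f]\cdot\nabla_vh+\nu Q(f,h).$$

## 3. Collision estimates and the hidden wave

The matrix $\sigma=A[\mu]$ satisfies the classical bound [G, Lemma 3]
$$\xi\cdot\sigma(v)\xi\asymp\langle v\rangle^{-3}(|\xi|^2+|\xi\times v|^2).\tag{3.1}$$
Let $\varpi$ be either $\langle v\rangle^5$ or $\min(\langle v\rangle,\langle v-v^+\rangle,\langle v-v^-\rangle)^5$. Uniformly in $V$, we have $\varpi\ge1$, $|\nabla\varpi|\le5\varpi$ and $\|\varpi^{-1}\|_{L^2}\le C_*$.

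Let $H$ be the Hilbert space with norm $\|u\|=\|\varpi u\|_{L^2_v}$, and put
$$\|u\|_D^2=\|u\|^2+\|\sigma^{1/2}\nabla u\|^2,\qquad\|u\|_{(2)}=\sum_{|\beta|\le2}\|\partial_v^\beta u\|.$$
The dual $D^*$ is taken with respect to the inner product of $H$.

**Lemma 4.** For functions of $v$,
$$A[|f|]\le C_*\|\langle v\rangle^5f\|_{L^2}\,\sigma,\tag{3.2}$$
$$\|Q(f,h)\|_{D^*}\le C_*\|\langle v\rangle^5f\|_{L^2}\|h\|_D,\qquad\operatorname{Re}\langle Q(\mu,h),h\rangle_H\le-\tfrac12\|h\|_D^2+C_*\|h\|^2,\tag{3.3}$$
$$\|Q(f,h)\|\le C_*\|f\|\|h\|_{(2)},\qquad\|Q(e^{i\xi\cdot v}f,e^{i\xi'\cdot v}h)\|\le C_*\Big(1+\frac{\langle\xi'\rangle^2}{\langle\xi\rangle}\Big)\|f\|_{(2)}\|h\|_{(2)}.\tag{3.4}$$

*Proof.* We have $\xi\cdot\Phi(v-w)\xi=|\xi\times(v-w)|^2/|v-w|^3$. If $\langle w\rangle\le\langle v\rangle/2$, this is at most $C_*\langle v\rangle^{-3}(|\xi\times v|^2+|\xi|^2|w|^2)$. Otherwise it is at most $8\langle v\rangle^{-3}\langle w\rangle^3|\xi|^2/|v-w|$. Cauchy–Schwarz and (3.1) give (3.2).

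The same splitting gives
$$|\nabla\cdot A[f]|\le C_*\langle v\rangle^{-2}\|f\|_{L^1}+C_*\langle v\rangle^{-3}\,|\cdot|^{-2}*(\langle\cdot\rangle^3|f|).$$
The convolution is in $L^6$ by the Hardy–Littlewood–Sobolev inequality. Also $\|\langle v\rangle^{-3/2}\varpi h\|_{L^3}\le C_*\|h\|_D$ by Sobolev embedding, and $|\sigma^{-1/2}|\le C_*\langle v\rangle^{3/2}$. Therefore
$$\big\|\sigma^{-1/2}\big(A[f]\nabla h-(\nabla\cdot A[f])h\big)\big\|\le C_*\|\langle v\rangle^5f\|_{L^2}\|h\|_D.$$
One integration by parts proves the first part of (3.3). It also proves the second, because $\sigma$, $\sigma^{-1/2}\nabla\cdot\sigma$ and $\nabla\varpi/\varpi$ are bounded.

For (3.4), use the nondivergence form of $Q$, the bound $\|A[f]\|_\infty\le C_*\|f\|$, and
$$i\xi_jA[e^{i\xi\cdot v}f]=\partial_j\Phi*(e^{i\xi\cdot v}f)-A[e^{i\xi\cdot v}\partial_jf].$$
The right side is bounded by $C_*\|f\|_{(2)}$, since $|\nabla\Phi(z)|\le C_*|z|^{-2}$. $\square$

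Applying (3.2) to $\mu(\cdot+iy)-\mu$ gives an absolute $r_0>0$ such that $\sigma$ is analytic and bounded on $|\operatorname{Im}v|\le r_0$, and on this strip
$$\operatorname{Re}\,\xi\cdot\sigma(v)\xi\ge0\qquad(\xi\in\mathbb R^3).\tag{3.5}$$
Hence all the damping factors $e^{-\psi}$ below are bounded by one on the strip, and satisfy $|e^{-\psi}-e^{-\psi'}|\le|\psi-\psi'|$ there.

**Lemma 5.** There are $r\in(0,r_0)$, $u_0>0$ and a real function $g$, analytic and $O(e^{-3|v|^2/4})$ on $|\operatorname{Im}v|\le r/2$, such that $\int g\,dv_2dv_3\equiv0$ and
$$\Theta_u(z):=-\int g\,e^{-u\sigma_{11}}e^{-izv_1}dv$$
satisfies $c_*ue^{-r|z|}\le\Theta_u(z)\le C_*ue^{-r|z|}$ for $0\le u\le u_0$ and $z\in\mathbb R$. Moreover, $\int\Theta_u\,dz$ is Lipschitz in $u$.

*Proof.* Write $v=(v_1,v_\perp)$. By (3.1), $\sigma_{11}(0,v_\perp)$ is bounded and nonconstant. Polynomials are dense in Gaussian $L^2$, so there is a real polynomial $\mathsf p$ with
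$$\int\mathsf p\,e^{-|v_\perp|^2}dv_\perp=0,\qquad\int\mathsf p\,e^{-|v_\perp|^2}\sigma_{11}(0,v_\perp)\,dv_\perp=1.$$
Set $\phi(v_1)=r/(r^2+v_1^2)$ and $g=\phi(v_1)\mathsf p(v_\perp)e^{-|v|^2}$. Then $\Theta_u=u\,\widehat{\phi\mathsf q_u}$, where
$$\mathsf q_u(v_1)=u^{-1}\int\mathsf p\,e^{-|v|^2}(1-e^{-u\sigma_{11}})\,dv_\perp.$$
This function is real and even, and $\mathsf q_u(0)\to1$ as $u\to0$. By (3.5), $|\widehat{\mathsf q_u}(y)|\le C_*e^{-r_0|y|}$, independently of $r$ and $u$. Since $\widehat\phi=\pi e^{-r|z|}$,
$$\widehat{\phi\mathsf q_u}(z)=\frac12\int e^{-r|z-y|}\widehat{\mathsf q_u}(y)\,dy=\pi e^{-r|z|}\big(\mathsf q_u(0)+O(r)\big)$$
uniformly in $z$. Take $r$ and $u_0$ small. Finally, $\int\Theta_u\,dz=2\pi\phi(0)\,u\mathsf q_u(0)$, which is Lipschitz in $u$. $\square$

We fix $\kappa_0$ so that $\kappa_0^3\le u_0$ and $\int\Theta_u\,dz\le1$ for $u\le\kappa_0^3$.

## 4. Analytic norms and the collisional propagator

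### Norms

A *centre* is a pair $(p,\eta)$ consisting of a spatial mode and a velocity frequency. Given a centre, put $\xi_k(t)=\eta-tk$ and $Z=\nabla_v+t\nabla_x-i\eta$. The operator $Z$ commutes with $D_t$. If $h_k=e^{i\xi_k\cdot v}U_k$, then $Z^\alpha h_k=e^{i\xi_k\cdot v}\partial^\alpha U_k$.

Let $[k]=|k_1+k_2/2|$. Then $[je_1]=|j|$ and $[p^\pm]=N/2$. For $R\ge1$ and $\lambda\in\{\lambda_0,1/T\}$ define
$$w_{k,\alpha}=G^{[k-p]}R^{|k-p|}\frac{(R\lambda)^{|\alpha|}}{\alpha!},\qquad|h|_R=\sum_{k,\alpha}w_{k,\alpha}\|Z^\alpha h_k\|.$$
For a function of $(t,x,v)$, the statement *$h=O(m)$ at $(p,\eta)$* means $|h(t)|_R\le Cm(t)$ with $\lambda=\lambda_0$.

**Convention on radii.** We start from a large absolute radius $R_0$. A bounded number of steps below divide the radius by an absolute constant, and we keep calling it $R$. We choose $R_0$ so that $R\ge2^{10}$ in every $O$-statement. We then choose $\lambda_0$ so that $R_0\lambda_0$ is a sufficiently small absolute constant, in particular much smaller than $r$.

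Multiplication by a bounded analytic function on $|\operatorname{Im}v|\le r/2$ preserves $O$-bounds. Derivatives of the amplitudes $U_k$, powers of $\langle k-p\rangle$, and moving a time supremum inside the sum cost only a reduction of $R$. In particular, $h=O(m)$ implies $\nabla_vh=O((|\xi_p|+\langle t\rangle)m)$. Since $\rho_k[Z^\alpha h]=(-i\xi_k)^\alpha\rho_k[h]$, it also implies
$$|\rho_k[h]|\le Cm\,G^{-[k-p]}R^{-|k-p|}e^{-R\lambda_0|\xi_k|_1},\tag{4.1}$$
where $|\cdot|_1$ is the $\ell^1$ norm.

Both $Q(f,h)$ and $E[f]\cdot\nabla_vh$ obey Leibniz's rule for $Z$, with the centres adding. The weights are submultiplicative and absorb the binomial coefficients.

Suppose $f=O(m)$ at $(p,\eta)$ and $h=O(m')$ at $(p',\eta')$. By (3.4) and (4.1), the interaction of mode $k$ of $f$ with mode $k'$ of $h$ has norm at most $Cmm'2^{-|k-p|-|k'-p'|}$ times
$$|k|^{-1}e^{-c|\xi_k|}\langle\xi'_{k'}\rangle\quad\text{for }E[f]\cdot\nabla_vh,\qquad1+\frac{\langle\xi'_{k'}\rangle^2}{\langle\xi_k\rangle}\quad\text{for }Q(f,h).\tag{4.2}$$

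For fixed-point arguments we need norms that lose no radius. Put
$$\vartheta=1+(1+t)^{-1/2},\qquad\gamma=-\vartheta'/\vartheta\ge c_*\langle t\rangle^{-3/2},\qquad d=1+|k-p|+|\alpha|,\qquad\tilde w_{k,\alpha}=\vartheta^dw_{k,\alpha}.$$
On an interval $I\subset[0,T]$, with $u=\tilde w_{k,\alpha}Z^\alpha h_k$, define
$$\|h\|_X=\sum_{k,\alpha}\big(\|u\|_{C(I;H)}+\nu^{1/2}\|u\|_{L^2D}+\|(\gamma d)^{1/2}u\|_{L^2H}\big),$$
$$\|S\|_{X'}=\sum_{k,\alpha}\inf\big(\|s_1\|_{L^1H}+\nu^{-1/2}\|s_2\|_{L^2D^*}+\|(\gamma d)^{-1/2}s_3\|_{L^2H}\big).$$
The infimum is over decompositions $\tilde w_{k,\alpha}Z^\alpha S_k=s_1+s_2+s_3$. Thus $|h(t)|_R\le\|h\|_X$ and $\|S\|_{X'}\le2\int_I|S|_{2R}\,dt$.

Let $f$ have centre $(0,0)$ and $h$ have centre $(p,\eta)$. Suppose $\Xi\ge\lambda^{-1}$ and $|\xi_p(t)|\le\Xi\langle t\rangle$ on $I$. Then
$$\|\nu Q(f,h)\|_{X'}\le C_*\|h\|_X\sum_{j,\beta}\sup_I\tilde w_{j,\beta}\|\langle v\rangle^5Z^\beta f_j\|_{L^2},\tag{4.3}$$
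$$\|E[f]\cdot\nabla_vh\|_{X'}\le C_*\Xi\|h\|_X\sum_{j\ne0,\beta}\sup_I\langle t\rangle^{5/2}\tilde w_{j,\beta}|\rho_j[Z^\beta f]|.\tag{4.4}$$
The first bound follows from (3.3), using $s_2$.

For the second, use $s_3$ and write $\nabla_v=Z+i\xi_k$. This derivative costs $C_*\Xi\langle t\rangle d$. The degree $d'$ of the output satisfies $d\le(1+|j|)d'$, so
$$(\gamma d')^{-1/2}d\le(1+|j|)^{1/2}\gamma^{-1}(\gamma d)^{1/2}.$$
The factor $|j|^{-1}$ in the field absorbs $(1+|j|)^{1/2}$, and (4.4) follows.

### Admissible backgrounds

Set
$$B^{\rm app}=\mu+2a\cos(x_1-tv_1)\,g\,e^{-\nu t^3\sigma_{11}/3}.$$
Call $B(t,x_1,v)$ *admissible* if $B-B^{\rm app}=O(a\nu\langle t\rangle^2)$ at $(0,0)$, with the weight $\varpi=\langle v\rangle^5$. Then $B-\mu=O(a)$, the spatial mean of $B-\mu$ is $O(a/\langle t\rangle)$, and
$$\nabla_vB=\nabla\mu-iat\,e_1\sum_{j=\pm1}je^{ij(x_1-tv_1)}g\,e^{-\nu t^3\sigma_{11}/3}+O(a).\tag{4.5}$$
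Also $B-\mu-2ag\cos(x_1-tv_1)=O(a\nu\langle t\rangle^3)$, and $g\cos(x_1-tv_1)$ has zero density. Hence (4.1) gives
$$|\rho_j[B]|\le Ca\nu\,(GR)^{-|j|}e^{-R\lambda_0|j|t}\qquad(j\ne0).\tag{4.6}$$

For the rest of Sections 4 and 5, $B$ is admissible. The radius of $X$ is at most a small absolute multiple of the radius in these bounds.

Split $E=E_\le+E_>$ according to whether $|k|\le T^3$, and define
$$\mathcal Lh=D_th-\mathcal N(B,h)-\mathcal N(h,B),\qquad Ph=\mathcal Lh-E_\le[h]\cdot\nabla_vB.$$
Both operators preserve $k_2$. Call a centre *moderate* on $I$ if $|\xi_p(t)|\le2\nu^{-1}\langle t\rangle$ there.

**Lemma 6.** For a moderate centre on $I=[\tau,\tau']$, the problem $Ph=S$ with given $h(\tau)$ has a unique solution in $X$, and
$$\|h\|_X\le C(|h(\tau)|_{2R}+\|S\|_{X'}).$$

*Proof.* First consider $P_0=D_t-\nu Q(\mu,\cdot)$. For each mode, the equation for the amplitude $U_k$ is given by bounded quasi-coercive forms on $D$. Lions' theorem gives a unique solution in $C(I;H)\cap L^2D$. Difference quotients of $U_k$ and (3.3) give, inductively, the same regularity for all $Z^\alpha h_k$.

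The function $u=\tilde w_{k,\alpha}Z^\alpha h_k$ satisfies
$$(\partial_t+ik\cdot v+\gamma d)u-\nu Q(\mu,u)=\tilde w_{k,\alpha}\Big(Z^\alpha S_k+\nu\sum_{0\neq\beta\le\alpha}\binom\alpha\beta Q(\partial^\beta\mu,Z^{\alpha-\beta}h_k)\Big).$$
By (3.3) and $\nu T\le1$, the energy estimate controls the three norms of $u$ in $X$. After summation, the commutators contribute at most
$$C_*\sum_{\beta\ne0}\frac{(2R\lambda)^{|\beta|}}{\beta!}\|\langle v\rangle^5\partial^\beta\mu\|_{L^2}\,\|h\|_X\le C_*R_0\lambda_0\|h\|_X.$$
We absorb this term, first in sums truncated in $|\alpha|$. This proves the lemma for $P_0$.

The operator $P-P_0$ consists of four terms. Their norms from $X$ to $X'$ are bounded as follows:

- $\nu Q(B-\mu,h)$ by $Ca$, using (4.3);
- $\nu Q(h,B)$ by $C\nu T(1+aT^2)$, using the first part of (3.4);
- $E[B]\cdot\nabla_vh$ by $Ca$, using (4.4) and (4.6);
- $E_>[h]\cdot\nabla_vB$ by $CT\cdot T^{-3}(1+aT)$, using (4.5).

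All four bounds tend to zero, so a Neumann series completes the proof. $\square$

For fixed $\nu$, all our spaces $X$ embed in the one with centre $(0,0)$, $R=1$, $\lambda=1/T$ and the smaller weight $\varpi$. Solutions obtained in different spaces therefore agree.

**Lemma 7.** Let $(p,\eta)$ be moderate on $[\tau,T]$, and write $\xi=\xi_p$. Suppose that $Ph=0$ and $h(\tau)=e^{ip\cdot x+i\xi(\tau)\cdot v}U(v)=O(1)$. Put
$$h^W=e^{ip\cdot x+i\xi(t)\cdot v}\,U\exp\Big(-\nu\int_\tau^t\xi\cdot\sigma(v)\xi\,dt'\Big),\qquad\xi_*(t)=\max_{[\tau,t]}|\xi|.$$
Then
$$h-h^W=O\big(T^{-1}(1+\xi_*/T)^2+\mathbf 1_{p=0}\,a/\langle\eta\rangle\big).$$

*Proof.* The damping factor cancels the term quadratic in $\xi$ in $\sigma:\nabla^2h^W$. Hence, by (3.5), (4.2), (4.5) and (4.6),
$$D_th^W-\nu Q(\mu,h^W)+E[B]\cdot\nabla_vh^W=O(\nu\langle\xi\rangle),\qquad E_>[h^W]\cdot\nabla_vB=O(T^{-2}),$$
$$\nu Q(B-\mu,h^W)=O\big(\nu a(1+\langle\xi\rangle^2/\langle t\rangle)\big),\qquad\nu Q(h^W,B)=O\big(\nu(1+a\langle t\rangle^2/\langle\xi\rangle)\big).$$
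Integrate in time, using $a\log T\le1$ and $\nu T^3\le1$. If $p\ne0$, also use $\int dt/\langle\xi\rangle\le C\log T$. Then apply Lemma 6 on $[\tau,t]$. $\square$

## 5. The density equation

By Duhamel's formula, the equation $\mathcal Lh=S$ is equivalent to the finite Volterra system
$$\rho_k(t)=f_k(t)+\sum_l\int_0^tK_{kl}(t,\tau)\rho_l(\tau)\,d\tau,\qquad0<|k|,|l|\le T^3,\tag{5.1}$$
followed by solving $Ph=S-E_\le\cdot\nabla_vB$, with $E_\le$ computed from $\rho$.

Here $f$ is the density of the solution of $Ph=S$ with the same datum. The kernel $K_{kl}(t,\tau)$ is the $k$th density mode of the solution of $Ph=0$ with
$$h(\tau)=i|l|^{-2}e^{il\cdot x}\,l\cdot\nabla_vB(\tau).$$
It vanishes unless $k_2=l_2$. Put $z=kt-l\tau$.

**Lemma 8.** We have $K=K^0+K^\downarrow+K^e$, with the following three parts.

- $K^0_{kl}=-\mathbf 1_{k=l}(t-\tau)e^{-|l|^2(t-\tau)^2/2}$.
- $K^\downarrow_{kl}$ vanishes unless $l_2=0$ and $k=l-\operatorname{sgn}(l_1)e_1$. In that case
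$$K^\downarrow_{kl}=\frac{a\tau}{|l|}\Theta_{u_l(\tau)}(z_1)\ge0,\qquad u_l(\tau)=\frac{\nu\tau^3|l|}{3(|l|-1)}.$$
- $|K^e_{kl}|\le Ca(GR)^{-|k-l|}e^{-R\lambda_0|z|}$. If $l_2=0$, this bound has an additional factor $1/|l|$.

*Proof.* Insert (4.5) and use the velocity centre $\eta=l\tau$. The centres that occur are moderate on $[\tau,T]$. The remainder in (4.5) contributes to $K^e$ by Lemma 6 and (4.1).

To the other terms apply Lemma 7 with $p=l+je_1$, $j\in\{0,\pm1\}$. Their amplitudes are at most $CaT/|l|$, and $\xi_*\le|z|+C\langle k-l\rangle T$. So the errors contribute to $K^e$ after a reduction of $R$. When $p=0$, the additional error is at most $Ca\tau\cdot a/\langle\tau\rangle\le Ca$.

It remains to treat the explicit terms, for which $k=l+je_1$. For $j=0$, the damping exponent is at most $C\nu T|z|^2$ on the strip. Dropping it gives $K^0$, with an error that belongs to $K^e$ by a contour shift. For $j=\pm1$ we obtain
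$$\frac{a\tau jl_1}{|l|^2}\int g\,e^{-\psi}e^{-iz\cdot v}dv,\qquad\psi=\frac{\nu\tau^3}3\sigma_{11}+\nu\int_\tau^t\xi_k\cdot\sigma\xi_k\,dt'.$$
The integral is bounded by $Ce^{-r|z|/2}$, and $z=k(t-\tau)+j\tau e_1$. There are three cases.

If $l_2\ne0$, then $t-\tau\le|z|$, so $\tau\le C|l||z|$. The term belongs to $K^e$.

If $l_2=0$ and $jl_1>0$, then $\tau\le|z|$. The term again belongs to $K^e$.

If $l_2=0$ and $jl_1<0$, direct integration gives $|\psi-u_l(\tau)\sigma_{11}|\le C\nu|z|^3$ on the strip. This yields $K^\downarrow$, with an error that belongs to $K^e$. $\square$

For a given centre, radius and $\lambda$, define
$$W_k(t)=\sum_\alpha\tilde w_{k,\alpha}|\xi_k^\alpha|=\vartheta\,G^{[k-p]}(R\vartheta)^{|k-p|}e^{R\lambda\vartheta|\xi_k|_1},\qquad\|\rho\|_W=\sum_k\int W_k|\rho_k|\,dt.$$

**Lemma 9.** On any interval $[0,t']\subset[0,T]$, the solution of (5.1) satisfies $\|\rho\|_W\le\mathsf C\|f\|_W$, where:

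- (a) $\mathsf C=C$ if only modes with $k_2\ne0$ are present;
- (b) $\mathsf C=C$ if the centre is $(0,0)$ and $\lambda=\lambda_0$;
- (c) $\mathsf C=Ce^{C_*N}$ if $p=0$.

*Proof.* For $t\ge\tau$ and $k_2=l_2$,
$$\frac{W_k(t)}{W_l(\tau)}\le(2GR)^{|k-l|}e^{2R\lambda|z|_1}e^{-R\lambda(\vartheta(\tau)-\vartheta(t))|\xi_l(\tau)|_1}.\tag{5.2}$$
The radius here is smaller than that of Lemma 8 by a large absolute factor. Hence $K^e$ has norm at most $Ca$.

Next, $(1-K^0)^{-1}-1$ is convolution with a kernel whose norm in $L^1(e^{c_*|k|t}dt)$ is at most $C_*$. For $|k|\ge\sqrt2$ this follows from a Neumann series. For $|k|=1$ it follows from the Paley–Wiener theorem. Indeed, the Laplace transform of $te^{-t^2/2}$ equals $1$ at the origin and has modulus less than $1$ elsewhere in the closed right half-plane. It therefore avoids $-1$ in a slightly larger half-plane.

Thus $(1-K^0)^{-1}$ has norm at most $C_*$, which proves (a). It remains to treat the modes with $k_2=0$.

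(b) On the support of $K^\downarrow$ we have $|z|=\big||k|(t-\tau)-\tau\big|$. If $|z|\ge\tau/2$, the decay of $\Theta$ absorbs the factor $\tau$. Otherwise $\tau/(2|k|)\le t-\tau\le3\tau/2$, and the last factor in (5.2) is at most $\exp(-c\tau^2\langle\tau\rangle^{-3/2})$. This also absorbs $\tau$. So $K^\downarrow$ has norm at most $Ca$.

(c) On the support of $K^\downarrow$ we now have $W_k(t)/W_l(\tau)\le G^{-1}e^{2R\lambda|z|}$. Therefore
$$\int\frac{W_k(t)}{W_l(\tau)}K^\downarrow_{kl}(t,\tau)\,dt\le\frac{C_*a\tau}{G|l|^2}\le\frac{C_*N^2}{|l|^2}.$$
As in [ZZ], we introduce a product weight. Let $T_1=\log^2T$ and let $C_2$ be a large absolute constant. Put $\omega_k(t)=1$ for $t\le T_1$, and
$$\omega_k(t)=\prod_{i>|k|}(1+C_2N^2/i^2)^{-1}\qquad(t>T_1).$$
Then $e^{-\pi\sqrt{C_2}N}\le\omega\le1$. Also $\omega_k(t)\le\omega_l(\tau)$ if $|k|\le|l|$ or $\tau\le T_1$.

With the weight $W\omega$, the operator $K^\downarrow$ has norm at most $C_*/C_2+CaT_1$. The bound for $(1-K^0)^{-1}$ is unchanged.

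If $|k|>|l|$ and $\tau>T_1$, the ratio $\omega_k(t)/\omega_l(\tau)$ is at most $(2C_2N^2)^{|k|-|l|}$, while $|z|\ge(|k|-|l|)T_1$. So $K^e$ still has norm at most $Ca$. A Neumann series, followed by removal of $\omega$, proves (c). $\square$

**Corollary 10.** In the cases of Lemma 9, with a moderate centre, the problem $\mathcal Lh=S$ has a unique solution in $X$, and
$$\|h\|_X\le CT^2\mathsf C\,(|h(0)|_{2R}+\|S\|_{X'}).\tag{5.3}$$
Suppose, moreover, that the centre is $(0,0)$, or that all modes satisfy $k_2=p_2=\pm N$. Then
$$h(0)=O(m_0),\quad S=O(m)\quad\Longrightarrow\quad h=O(\bar m),\qquad\bar m(t)=m_0+\int_0^tm.\tag{5.4}$$

*Proof.* We have $\|\rho[h]\|_W\le CT\|h\|_X$ and $\|E_\le\cdot\nabla_vB\|_{X'}\le CT\|\rho\|_W$. Lemmas 6 and 9 then give (5.3).

For (5.4), work on $[0,t]$. Lemma 6, (4.1) and Lemma 9 give, at a smaller radius, $\|\rho\|_W\le C\bar m(t)$ in the first case and $\|\rho\|_W\le C\bar m(t)/N$ in the second. In $E_\le\cdot\nabla_vB$, the mode $\rho_l(\tau)$ carries the factor $(1+a\langle\tau\rangle)/|l|$. In the first case this is absorbed by reducing the radius in $e^{R\lambda_0|l|\tau}$. In the second it is at most $CN$. Now apply Lemma 6 again. $\square$

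## 6. The exact background

We use the following form of the contraction principle. Suppose a bilinear map satisfies $\|\mathcal Q(f,h)\|\le\mathsf K\|f\|\|h\|$ and $8\mathsf K\|\mathsf h\|\le1$. Then $h=\mathsf h+\mathcal Q(h,h)$ has a unique solution with $\|h\|\le2\|\mathsf h\|$, and
$$\|h-\mathsf h-\mathcal Q(\mathsf h,\mathsf h)\|\le12\mathsf K^2\|\mathsf h\|^3.\tag{6.1}$$

**Lemma 11.** Equation (1.1) has a real admissible solution $B$ on $[0,T]$ with $B(0)=\mu+2ag\cos x_1$.

*Proof.* Use the centre $(0,0)$, $\lambda=\lambda_0$ and $\varpi=\langle v\rangle^5$. The cancellation in Lemma 7, together with $Q(\mu,\mu)=0$, (4.2) and (4.6), gives
$$\mathcal R:=D_tB^{\rm app}-\mathcal N(B^{\rm app},B^{\rm app})=O(a\nu\langle t\rangle).$$
By (4.2), $f=O(m)$ and $h=O(m')$ imply $\mathcal N(f,h)=O((e^{-ct}+\nu\langle t\rangle^2)mm')$. The factor in parentheses has bounded integral on $[0,T]$.

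With $\mathcal L$ taken at $B^{\rm app}$, solve with zero data
$$\mathcal Lb_1=-\mathcal R,\qquad\mathcal Lb_i=\sum_{j+j'=i}\mathcal N(b_j,b_{j'})\quad(2\le i\le6).$$
By (5.4), $b_i=O((a\nu\langle t\rangle^2)^i)$. So $B'=B^{\rm app}+\sum_i b_i$ is admissible, and its residual has $X'$ norm at most $CT^{-7}$.

Now linearize at $B'$. The inverse costs $CT^2$ by (5.3), and $\mathcal N:X\times X\to X'$ costs $CT^{5/2}$ by (4.3)–(4.4). The contraction principle applies with $\mathsf K\le CT^{9/2}$ and $\|\mathsf h\|\le CT^{-5}$. It gives a real exact solution $B=B'+O(T^{-5})$, which is admissible because $T^{-5}\le Ca\nu$. $\square$

From now on $B$ is this solution, and $\varpi=\min(\langle v\rangle,\langle v-v^+\rangle,\langle v-v^-\rangle)^5$.

## 7. Two fast seeds start the chain

Define
$$\mathcal Lh^\pm=0,\quad h^\pm(0)=h^\pm_{\rm in},\qquad\mathcal Lh^\sharp=S:=\mathcal N(h^+,h^-)+\mathcal N(h^-,h^+),\quad h^\sharp(0)=0.$$
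Only modes $ke_1$ occur in $h^\sharp$, and we label them by $k\in\mathbb Z$. Let $f_k$ be the forcing in (5.1) for the normalized function $aNh^\sharp$.

**Lemma 12.** We have
$$|f_k(t)|\le CN(a+\mathbf 1_{k=N})(GR)^{-|k-N|}e^{-R\lambda_0|kt-\zeta|},\qquad\Big|\int_0^Tf_N\,dt\Big|\ge T^{-o(1)}.$$

*Proof.* **Step 1: the seeds survive.** Put $\xi^\pm=\eta^\pm-tp^\pm$ and $\psi^\pm(t,v)=\nu\int_0^t\xi^\pm\cdot\sigma\xi^\pm\,dt'$. We have $|\xi^\pm|\le3NT$ and $|\xi^\pm\times v^\pm|\le TV$. So (3.1) and (2.1) give
$$\psi^\pm\le C(1+N^2/V^3)=o(\log T)\qquad\text{for }|v-v^\pm|\le2.\tag{7.1}$$
By (5.4), $h^\pm=O(1)$ at $(p^\pm,\eta^\pm)$. The modes $p^++je_1$ and $p^-+je_1$ have velocity frequencies
$$\big(N(t_*-t)-jt,\ N(t-t_*),\ 0\big)\qquad\text{and}\qquad\big(t_*/2-jt,\ N(t_*-t),\ 0\big).$$
These have length at least $c_*t_*$ for all $t\ge0$, except for the first one when $j=0$. By (4.1), every density mode of $h^\pm$ therefore carries a factor $e^{-cT}$, except
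$$\varrho:=\rho_{p^+}[h^+],\qquad|\varrho(t)|\le Ce^{-R\lambda_0|\xi^+(t)|_1}.$$
In particular $Ph^-=O(e^{-cT})$. Since $N^2/T\le a$, Lemmas 6 and 7 give
$$h^-=h^W+O(a),\qquad h^W=e^{ip^-\cdot x+i\xi^-\cdot v}U^-e^{-\psi^-}.\tag{7.2}$$

**Step 2: the pulse of $h^+$.** Apply Lemma 7 to the forcing in the Volterra equation for $\varrho$. On the strip, $|\psi^+(t)-\psi^+(t_*)|\le Ca|\xi^+(t)|$. Together with Lemma 8, this gives
$$(1-K^0)\varrho=\int e^{i\xi^+(t)\cdot w}U^+(w)e^{-\psi^+(t_*,w)}dw,$$
up to an error of $L^1_t$ norm at most $Ca/N$.

Define $\Gamma(v)=\int_0^T\varrho(t)e^{-i\xi^+(t)\cdot v}dt$. For real $v$, Fourier inversion gives
$$(1+\chi(v))\Gamma(v)=\frac{2\pi}{|p^+|}\int_{p^+\cdot w=p^+\cdot v}U^+e^{-\psi^+(t_*,w)}dS(w)+O(a/N).$$
Here $\chi$ is the time Fourier transform of $-K^0$ at frequency $p^+\cdot v$, so $|\chi|\le|p^+|^{-2}$. The errors from the endpoints $0$ and $T$ are exponentially small.

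If $|v-v^-|\le1$, the plane of integration passes within distance one of $v^+$, because $p^+\cdot v^+=p^+\cdot v^-$. By (7.1),
$$\operatorname{Re}\Gamma\ge-Ca/N\ \text{ on }\mathbb R^3,\qquad\operatorname{Re}\Gamma\ge T^{-o(1)}/N\ \text{ for }|v-v^-|\le1.\tag{7.3}$$

**Step 3: the quadratic source.** Use the centre $(Ne_1,\zeta e_1)$. Since $|\xi^--t_*e_1/2|\le|\xi^+|$ and $aT=GN^2$, (7.2) implies
$$\nabla_vh^-=\tfrac i2t_*e_1h^W+O(N^2\langle\xi^+\rangle).$$
Applying the field of $\varrho$ to the first term gives
$$S^0(\tau)=-\frac{t_*}{4N}\varrho(\tau)\,e^{iNx_1+i(\zeta-N\tau)v_1}\,e^{-i\xi^+(\tau)\cdot v}U^-e^{-\psi^-(\tau,v)}.$$
It satisfies $\int|S^0|_R\,d\tau\le CT/N^2\le C/a$.

We claim that $\int|S-S^0|_R\,d\tau\le C$. The remainder in $\nabla_vh^-$ contributes at most $C\int N^{-1}e^{-c|\xi^+|}N^2d\tau\le C$. All other field terms are exponentially small by Step 1. By (4.2), the two collision terms contribute at most $C\nu(T+N^2T^2\log T)\le C$.

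**Step 4: the first echo.** Propagate $S-S^0$ by Lemma 6. Propagate each $S^0(\tau)$ by Lemma 7, whose relative error is at most $Ca$. The total error is $O(1)$. The explicit term has only mode $N$, with density
$$-\frac{t_*}{4N}\int_0^t\!\!\int\varrho(\tau)\,e^{i(\zeta-Nt)v_1-i\xi^+(\tau)\cdot v}\,U^-e^{-\Psi}\,dv\,d\tau,$$
$$\Psi=\psi^-(\tau,v)+\nu\sigma_{11}\int_\tau^t(\zeta-Nt')^2dt'.$$
Let $\Psi_*$ be the value of $\Psi$ at $(\tau,t)=(t_*,\zeta/N)$. On the strip,
$$|\Psi-\Psi_*|\le Ca\big(|\xi^+(\tau)|+|Nt-\zeta|\big).$$
We may therefore replace $\Psi$ by $\Psi_*$, again with relative error $Ca$. We may then extend the $\tau$-integral to $[0,T]$, because $|\xi^+(\tau)|+|Nt-\zeta|\ge t_*/2$ when $\tau\ge t$. Consequently,
$$\frac{f_k(t)}{aN}=-\mathbf 1_{k=N}\frac{t_*}{4N}\int e^{i(\zeta-Nt)v_1}U^-e^{-\Psi_*}\Gamma\,dv+O\big((GR)^{-|k-N|}e^{-R\lambda_0|kt-\zeta|}\big).$$
We have $|\Gamma|\le C/N$ on a strip of width comparable to $R\lambda_0$. A contour shift now gives the upper bound in the lemma.

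Integrating in time gives
$$\int_0^Tf_N\,dt=-\frac{\pi at_*}{2N}\int_{v_1=0}U^-e^{-\Psi_*}\Gamma\,dv_2dv_3+O(a).$$
The plane $v_1=0$ contains $v^-$. Also $\Psi_*\le\psi^-(t_*,\cdot)+C$ and $at_*\asymp N^2$. The lower bound follows from (7.1), (7.3) and $a\le GT^{-2\epsilon}$. $\square$

## 8. The echo chain

Let $\mathcal J(h)$ be the mean of $\rho_{ne_1}[h]$ over $[T/4,T]$.

**Lemma 13.** $|\mathcal J(h^\sharp)|\ge G^NM^{-5}$.

*Proof.* Let $\rho_k$ be the density of $aNh^\sharp$, and put $y_k=\int_0^T|\rho_k|\,dt$ and $I_k=\int_0^T\rho_k\,dt$. Lemma 12 gives
$$\|f_N\|_{L^1}\le C,\qquad\|f_k\|_{L^1}\le Ca(4G)^{-|k-N|}\quad(k\ne N).$$

**Localization.** Apply Lemma 9(c) with centre $(0,\zeta e_1)$, $R=1$ and $\lambda=\lambda_0$. It gives $\|\rho\|_W\le C^N$. Since $N\le T^{1/2-\epsilon}$, the total $L^1$ mass of $\rho$ outside the windows
$$J_l=\{\tau:|l\tau-\zeta|\le\sqrt T\}$$
is at most $e^{-c\sqrt T}$. We call quantities of this size negligible.

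If $l\le N$ and $\tau\in J_l$, then $l\ge1$ and $\tau\ge cT$. For $k>l$ we then have $z\ge\tau$. So all transfers from a mode $l\le N$ to modes $k>l$ are negligible, even with the weight $(2G)^{k-l}$.

**Modes above $N$.** For $k\ge N$ we have $\int K^\downarrow_{k,k+1}\,dt\le aT/N^2=G$. Thus $\Sigma=\sum_{k>N}(2G)^{k-N}y_k$ satisfies
$$\Sigma\le Ca+(N^{-2}+\tfrac12+Ca)\Sigma.$$
Hence $\Sigma\le Ca$.

**Modes from $N$ down to $n$.** For $n<l\le N$, put $t_l=\zeta/l\in[\theta T/2,T/2]$ and
$$\beta_l=\frac{at_l}{l(l-1)}\int\Theta_{u_l(t_l)}\,dz\ \ge\ c_*\theta^4\kappa^3G\ \ge\ G^{1-\theta}.$$
The last inequality holds when $G_0$ is large. Lemma 5 gives
$$\int_\tau^TK^\downarrow_{l-1,l}(t,\tau)\,dt=\beta_l\big(1+O(T^{-1/2})\big)\qquad(\tau\in J_l).$$
Indeed, $\tau/t_l=1+O(T^{-1/2})$, and the range of $z$ contains $[-cT,cT]$. Since $K^\downarrow\ge0$, this identity controls both $y_k$ and $I_k$.

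Likewise, for $n\le k\le N$ and $\tau\in J_k$, the integral of $K^0_{kk}$ is $-k^{-2}$ up to a negligible error. For $l\ge k\ge n$,
$$\int|K^e_{kl}|\,dt\le Can^{-2}2^{k-l}\le CT^{-1}2^{k-l}.$$
In particular, $y_N\le C$ and $(1+N^{-2})I_N=\int f_N\,dt+O(a)$.

Set $\Pi_k=\beta_{k+1}\cdots\beta_N$ and $Y_k=\max_{k\le l\le N}y_l/\Pi_l$. For $n\le k<N$, equation (5.1) gives
$$Y_k\le(1+Ck^{-2}+CT^{-1/2})Y_{k+1}+Ca2^{k-N}+C/T.$$
Since $NT^{-1/2}\le T^{-\epsilon}$, we obtain $Y_n\le C$. Integrating (5.1) without absolute values now gives
$$\Big|(1+k^{-2})\frac{I_k}{\Pi_k}-\frac{I_{k+1}}{\Pi_{k+1}}\Big|\le CT^{-1/2}+Ca2^{k-N}.$$
Summing these relations,
$$\frac{I_n}{\Pi_n}\prod_{k=n}^N(1+k^{-2})=\int_0^Tf_N\,dt+O(T^{-\epsilon}).$$
By Lemma 12, $|I_n|\ge T^{-o(1)}\Pi_n\ge T^{-o(1)}G^{(1-3\theta)N}$.

Finally, $J_n\subset[T/4,T]$ and $aN\le T^{1/2}$. Therefore $|\mathcal J(h^\sharp)|\ge T^{-2}G^NM^{-3}\ge G^NM^{-5}$. $\square$

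## 9. Proof of Proposition 3

**The datum.** The field energy of (2.2) is $O(\delta^2)$ and does not depend on $\varphi$. Choose $\alpha_0,\dots,\alpha_4$ so that the mass, momentum and total energy equal those of $\mu$. This is a fixed invertible linear system with right side $O(\delta V^2)$.

The datum is nonnegative. The term $2\delta(U^++U^-)$ dominates the seeds, and the other perturbation terms are $o(1)\mu$.

**Existence.** Use $X$ with centre $(0,0)$, $R=1$ and $\lambda=1/T$. By (5.3) in case (c), solving the linear equation costs at most $CT^2e^{C_*N}\le M^3$. By (4.3), (4.4) and $\langle v\rangle^5\le C_*V^5\varpi$, the norm of $\mathcal N$ is at most $C(V^5+T^{7/2})\le M^4$.

Let $\mathcal Q(f,h)$ solve $\mathcal L\mathcal Q=\mathcal N(f,h)$ with zero datum. Then $\|\mathcal Q\|\le M^7$.

Since $[p^\pm]=N/2$ and $|\eta^\pm|_1\le3NT$, we have $|h^\pm_{\rm in}|_2\le CG^{N/2}e^{C_*N}$. Thus $\|h^\pm\|_X\le G^{N/2}M^4$. The linear solution $h^c$ with datum $F_c$ satisfies $\|h^c\|_X\le M^5\delta\le M^{-100}$. Put
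$$\mathsf h_\varphi=2\delta\operatorname{Re}(e^{i\varphi}h^++h^-),\qquad\mathsf h=\mathsf h_\varphi+h^c.$$
Then $\|\mathsf h\|_X\le5M^{-28}$. For every $\varphi$, the contraction principle gives a real solution $F=B+h$ of (1.1) with datum (2.2). By (6.1),
$$\|h-\mathsf h_\varphi-\mathcal Q(\mathsf h_\varphi,\mathsf h_\varphi)\|_X\le CM^{14-84}=CM^{-70}.$$

**The lower bound.** The functional $\mathcal J$ is bounded on $X$ and vanishes on modes with $k_2\ne0$. Hence $\mathcal J(\mathsf h_\varphi)=0$ and
$$\frac1{2\pi}\int_0^{2\pi}e^{-i\varphi}\mathcal J\big(\mathcal Q(\mathsf h_\varphi,\mathsf h_\varphi)\big)\,d\varphi=\delta^2\mathcal J(h^\sharp).$$
By Lemma 13, the right side has modulus at least $M^{-69}$. By (4.6), $|\mathcal J(B)|\le e^{-cT}\le M^{-70}$. So for some $\varphi$,
$$|\mathcal J(F)|\ge M^{-69}-CM^{-70}\ge M^{-70}.$$
This gives the time $t_\nu$.

**Regularity.** Membership in $X$ and the equation show that $F$ is smooth. All its $(x,v)$-derivatives are bounded and tend to zero as $|v|\to\infty$.

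Moreover, $\sup_{t,x}\|\langle v\rangle^5(F-\mu)\|_{L^2_v}\le Ca+CV^5M^{-28}\to0$. So (3.2) gives $\frac12\sigma\le A[F]\le2\sigma$. The maximum principle for
$$D_tF+E[F]\cdot\nabla_vF=\nu A[F]:\nabla_v^2F+(8\pi\nu F)F$$
then gives $F\ge0$.

For $C_\nu$ large, $C_\nu\exp\big(C_\nu t-(\frac12-\frac t{10T})|v|^2\big)$ is a supersolution of the same linear equation and dominates the datum. Thus $F\le C'_\nu e^{-2|v|^2/5}$. Local interpolation with the bounded higher derivatives shows that all derivatives are $O(e^{-|v|^2/3})$. This decay justifies the conservation laws, so $F$ is regular. $\square$
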